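\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Log-concavity for the Minkowski mean curvature operator]{Log-concavity properties for the Minkowski mean curvature operator in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider spacelike graphs in Minkowski space whose mean curvature is a function of the height. For a class of concave reactions that contains the linear, sublinear, logistic and Allen--Cahn ones, we prove that the positive solution of the Dirichlet problem is strictly log-concave in any bounded convex domain of any dimension. The theorems of Brascamp--Lieb and Kennington thus hold for this non-homogeneous operator, with the same exponents as for the Laplacian. We also show that the spacelike mean curvature flow with fixed convex boundary preserves log-concavity with respect to the induced metric.
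\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the shape of positive solutions to the prescribed mean curvature equation in the Minkowski space $\R^{n,1}$, $n\ge2$. Given a bounded convex domain $\Om\subset\R^n$, we study the problem
\begin{equation}\tag{D}\label{D}
\begin{cases}
-\dv\left(\dfrac{Du}{\sqrt{1-|Du|^2}}\right)=f(u),\quad u>0 &\text{in $\Om$,}\\
u=0 &\text{on $\partial\Om$,}
\end{cases}
\end{equation}
and ask whether the superlevel sets of $u$ inherit the convexity of $\Om$. By a \emph{solution} we mean a function $u\in C^2(\Om)\cap C(\overline\Om)$ that satisfies \eqref{D} and is \emph{spacelike}, that is, $|Du|<1$ in $\Om$.

The operator in \eqref{D} is also the operator of Born--Infeld electrostatics. Its Dirichlet problem was solved by Bartnik and Simon \cite{BS}. For the existence of positive solutions when $f(0)=0$, see \cite{BJT, COOR}.

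\subsection{Background and motivations}
For the Laplacian our question is classical. Brascamp and Lieb \cite{BL} proved that the Dirichlet heat flow in a convex domain preserves log-concavity and that the first eigenfunction is log-concave. Lions \cite{Li} and Korevaar \cite{Ko} treated more general reactions, and Kennington \cite{Ke} showed that $u^{(1-q)/2}$ is concave if $-\Delta u=u^q$ with $0<q<1$. Results for the $p$-Laplacian go back to Sakaguchi \cite{Sa}. Borrelli, Mosconi and Squassina \cite{BMS} found the transformation of $u$ that is adapted to a general reaction. Some restriction on $f$ is unavoidable, even for stable solutions \cite{HNS, Z1}.

The operators in these works are homogeneous. For operators of mean curvature type the conclusion itself is in doubt. In Euclidean space, level sets can fail to be convex both for the constant mean curvature equation \cite{Wa} and for the equation of translators \cite{LLMQ}. We refer to \cite{Z2} for a recent survey of the problem for equations in divergence form, and to \cite{EL} for constant rank arguments and minimum principles for such equations. In $\R^{2,1}$, Albujer, Caballero and L\'opez \cite{ACL} proved that a spacelike graph of constant mean curvature is a convex surface if its planar boundary meets every branch of a hyperbola in at most five points. To our knowledge, the convexity of level sets for \eqref{D} with a height-dependent reaction has remained open, even for $n=2$ and $f(u)=\kappa u$.

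The obstacle is visible in this last case. With $c=(1-|Du|^2)^{-1/2}$, the function $z=\log u$ satisfies
\begin{equation}\label{log eq}
\sum_{i,j}\big(\delta_{ij}+c^2e^{2z}z_iz_j\big)z_{ij}+c^2|Dz|^2+\frac{\kappa}{c}=0 .
\end{equation}
The leading coefficients depend on $z$ itself, and the concavity maximum principles of \cite{Ko, Ke} do not allow this. Remark \ref{rmk euclid} shows that the difficulty is not merely technical.

\subsection{Main results}
Let $F(\tau)=\int_0^\tau f$. We make the following assumptions.
\begin{enumerate}
\item[(F1)] $f$ is concave and locally H\"older continuous in $[0,\infty)$ and smooth in $(0,\infty)$. There is $m\in(0,\infty]$ such that $f>0$ in $(0,m)$, and $f(m)=0$ if $m<\infty$.
\item[(F2)] $F/f$ is convex in $(0,m)$.
\end{enumerate}
Condition (F2) and the function $\varphi$ below are those introduced in \cite{BMS} for the Laplacian.

\begin{thm}[Main result]\label{thm intro}
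Let $\Om\subset\R^n$ be a bounded convex domain and assume (F1) and (F2). Let $\varphi$ be a primitive of $F^{-1/2}$ in $(0,m)$. Then \eqref{D} has at most one solution $u$, and it satisfies $u<m$,
\[
D^2\log u<0\quad\text{and}\quad D^2\varphi(u)<0\qquad\text{in $\Om$.}
\]
In particular, $u$ has exactly one critical point, which is a nondegenerate maximum. For $0<\tau<\max u$, the set $\{u>\tau\}$ is convex and has smooth boundary with positive principal curvatures.
\end{thm}

No regularity of $\partial\Om$ and no smallness of $\Om$, $f$ or $Du$ is required. For $f(u)=\kappa u$ the theorem is the counterpart of the Brascamp--Lieb theorem. For $f(u)=\kappa u^q$ with $0<q<1$ it gives the concavity of $u^{(1-q)/2}$. It also covers $u-u^2$, $u-u^3$ and the capillarity reaction $1-u$; see Example \ref{ex f}.

The idea is to measure concavity on the graph instead of in $\Om$. Let $A$ be the second fundamental form of the graph. We work with the tensor
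\begin{equation}\label{intro W}
W=A+\frac{du\otimes du}{cu+\beta(u)},\qquad \beta(\tau)=\frac{2F(\tau)}{f(\tau)}-\tau .
\end{equation}
Because of the factor $c$, the inequality $W>0$ is not the Euclidean concavity of a function of $u$. It is stronger than the conclusion of Theorem \ref{thm intro}, and it obeys a maximum principle, since the curvature terms in Simons' identity have a favorable sign in Lorentzian signature. We use Hamilton's maximum principle for tensors \cite{Ha} with the additional gradient term of Andrews \cite{An}. We then deform the domain to a ball, as in \cite{CF, KL}.

For $\beta=0$, the inequality $W\ge0$ says that $\log u$ is concave along the geodesics of the graph. In Theorem \ref{thm flow} we show that classical solutions of the flow
\begin{equation}\tag{P}\label{P}
\begin{cases}
c\,\partial_tu=\dv(c\,Du)+f(u) &\text{in $\Om\times(0,T]$,}\\
u=0 &\text{on $\partial\Om\times[0,T]$}
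\end{cases}
\end{equation}
preserve this property in smooth uniformly convex domains. The admissible reactions include $f=0$, for which \eqref{P} is the spacelike mean curvature flow \cite{EH, Ec}.

\subsection{Organization of the paper}
Section \ref{sec concave} introduces our notion of concavity. Section \ref{sec geom} contains the differential identities for $W$. Section \ref{sec dirichlet} collects what we need about \eqref{D}. The two main theorems are proved in Section \ref{sec main}, and Section \ref{sec remarks} comments on their hypotheses. A comparison principle is proved in the Appendix.

\section{Concave functions on spacelike graphs}\label{sec concave}

Let $u$ be a spacelike function in $\Om$. We identify its graph with $\Om$ and set
\[
c=\frac1{\sqrt{1-|Du|^2}},\qquad g_{ij}=\delta_{ij}-u_iu_j,\qquad A_{ij}=-c\,u_{ij},\qquad H=g^{ij}A_{ij}=-\dv(c\,Du).
\]
Euclidean derivatives are denoted by $D$. From now on $\nabla$, $\Delta$, $\langle\cdot,\cdot\rangle$, $\tr$ and eigenvalues refer to the induced metric $g$. So do all norms, except those of Euclidean gradients and of points of $\R^n$. We regard $A$ also as an endomorphism and write
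\[
s=|\nabla u|=c\,|Du|,\qquad\text{so that}\quad s^2=c^2-1 .
\]
A smooth domain is called \emph{uniformly convex} if it is bounded and convex and the second fundamental form $\mathrm{II}$ of its boundary is positive definite.

\subsection{Weights and $\beta$-concavity}

\begin{defi}[$\beta$-concavity]\label{def W}
A \emph{weight} is a smooth convex function $\beta\ge0$ in $(0,m)$ with $\beta(0+)=0$. For a spacelike function $u\in C^2(\Om)$ with values in $(0,m)$, put
\[
G=cu+\beta(u),\qquad W=A+\frac{du\otimes du}{G}.
\]
We say that $u$ is \emph{$\beta$-concave} if $W\ge0$ in $\Om$, and \emph{strictly $\beta$-concave} if $W>0$ in $\Om$.
\end{defi}

Every weight is nondecreasing. In coordinates, $W>0$ reads
\begin{equation}\label{W coord}
D^2u<\frac{Du\otimes Du}{c\,(cu+\beta(u))}.
\end{equation}
Since $\nabla^2u=c^2D^2u=-cA$, the weight $\beta=0$ gives $\nabla^2\log u=-(c/u)W$. We therefore call $0$-concave functions \emph{intrinsically log-concave}.

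\begin{lem}\label{lem weight}
Assume (F1) and (F2). Then $\beta(\tau)=2F(\tau)/f(\tau)-\tau$ is a weight, and
\begin{equation}\label{beta ode}
(\tau+\beta)f'=(1-\beta')f,\qquad (\tau+\beta)f''=-2\beta'f'-\beta''f .
\end{equation}
\end{lem}

\begin{proof}
The convexity of $\beta$ is (F2). Since $f$ is concave and $f(0)\ge0$, we have $2F(\tau)\ge\tau f(\tau)$, and so $\beta\ge0$. If $f(0)>0$, then clearly $\beta(0+)=0$. If $f(0)=0$, then $f$ is nondecreasing near $0$, so $F\le\tau f$ there and again $\beta(0+)=0$. Differentiating $(\tau+\beta)f=2F$ twice gives \eqref{beta ode}.
\end{proof}

\subsection{Points of strict concavity}
There are two situations in which $W>0$ holds regardless of any equation.

\begin{lem}\label{lem point}
Let $\Om$ be bounded and let $u$ be as in Definition \ref{def W}, continuous in $\overline\Om$ and zero on $\partial\Om$. Then $W>0$ at some point of $\Om$.
\end{lem}

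\begin{proof}
For small $\vep>0$, the function $u+\vep|x|^2$ has an interior maximum. At this point $D^2u<0$, and hence $W\ge A>0$.
\end{proof}

The second is a variant of an observation of Korevaar \cite{Ko}. If $\Om$ is smooth and $u\in C^2(\overline\Om)$ is positive in $\Om$ and zero on $\partial\Om$, then
\begin{equation}\label{bdry A}
A(\xi,\xi)=c\,|Du|\,\mathrm{II}(\xi,\xi)\quad\text{for all $\xi$ tangent to $\partial\Om$.}
\end{equation}
When we speak of $C^2$ convergence of functions on smoothly converging domains, we identify the closures of the domains by diffeomorphisms that converge smoothly to the identity.

\begin{lem}[Concavity near the boundary]\label{lem boundary}
Let smooth domains $\Om_j$ converge smoothly to a uniformly convex domain $\Om$. Let $u_j\in C^2(\overline{\Om_j})$ be as in Definition \ref{def W} and converge in $C^2$ to $u$. Assume that $|Du|<1$ in $\overline\Om$, that $u>0$ in $\Om$, and that $u=0$ and $Du\neq0$ on $\partial\Om$. If $x_j\in\Om_j$ and $x_j\to x\in\partial\Om$, then the tensor $W_j$ of $u_j$ is positive definite at $x_j$ for all large $j$.
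\end{lem}

\begin{proof}
Otherwise, along a subsequence, there are Euclidean unit vectors $\xi_j\to\xi$ with $W_j(\xi_j,\xi_j)\le0$ at $x_j$. The forms $A_j$ are bounded and $G_j(x_j)\to0$, so $Du_j(x_j)\cdot\xi_j\to0$. Thus $\xi$ is tangent to $\partial\Om$ at $x$. Since $A_j\le W_j$, we also get $A(\xi,\xi)\le0$. This contradicts \eqref{bdry A}.
\end{proof}

\section{Differential identities on spacelike graphs}\label{sec geom}

We treat \eqref{D} and \eqref{P} together, regarding a solution of the former as a stationary solution of the latter. All solutions are positive, and hence smooth in the interior by Schauder theory.

Let $X=(x,u(x))$ and let $\nu=c\,(Du,1)$ be the future unit normal. Then $\nabla^2X=-A\nu$ and $d\nu=-A$. The last components of these identities are
\begin{equation}\label{first ids}
\nabla^2u=-cA,\qquad \nabla c=-A\nabla u .
\end{equation}
By the Codazzi equation, the divergence of $A$ is $dH$. Together with Simons' identity for spacelike hypersurfaces \cite{CY, EH}, this gives
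\begin{equation}\label{laplacians}
\begin{aligned}
\Delta u&=-cH, &\Delta c&=c|A|^2-\langle\nabla H,\nabla u\rangle,\\
\Delta\, du&=A^2du-c\,dH,\qquad &\Delta A&=\nabla^2H+|A|^2A-HA^2 ,
\end{aligned}
\end{equation}
where $\Delta=\tr\nabla^2$ on tensors.

Equation \eqref{P} says that the graph moves with normal speed $S=f(u)-H$. In a local parametrization with $\partial_tX=S\nu$ we have
\[
\partial_tg=-2SA,\qquad \partial_t\nu=\nabla S,\qquad \partial_tA=-\nabla^2S-SA^2 .
\]
For a covariant tensor $T$ define
\[
(\nabla_tT)(\xi_1,\dots,\xi_k)=(\partial_tT)(\xi_1,\dots,\xi_k)+S\sum_iT(\xi_1,\dots,A\xi_i,\dots,\xi_k).
\]
This derivative obeys the Leibniz rule, and
\[
\nabla_tg=0,\quad \nabla_tu=cS,\quad \nabla_tc=\langle\nabla S,\nabla u\rangle,\quad \nabla_tdu=c\,dS,\quad \nabla_tA=-\nabla^2S+SA^2 .
\]
Let $L=\Delta-\nabla_t$. Since $H+S=f(u)$, subtracting these formulas from \eqref{laplacians} yields
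\begin{equation}\label{L ids}
\begin{aligned}
Lu&=-cf,\qquad Lc=c|A|^2-f's^2,\qquad L\,du=A^2du-cf'du,\\
LA&=f''du\otimes du-cf'A+|A|^2A-fA^2 .
\end{aligned}
\end{equation}
Here and below $f$, $\beta$ and their derivatives are evaluated at $u$, and $\mu=\beta'(u)\ge0$.

We denote by $\lambda$ the least eigenvalue of $W$. The symbol $O(\lambda)$ stands for a quantity bounded by $C|\lambda|$, where $C$ depends only on $n$ and on bounds for $u$, $1/u$, $c$, $|A|$, and for $f$, $\beta$ and their first two derivatives.

\begin{lem}\label{lem LW}
Let $\beta$ be any weight. At a given point let $v$ be a unit vector with $Wv=\lambda v$, and put $a=du(v)$. Then
\begin{equation}\label{LW}
(LW)(v,v)=\frac{a^2}{G^2}\,E+O(\lambda),
\end{equation}
where
\[
E=G^2f''-(u+c\beta)f'+(1+\mu c)f-\beta''s^2-(G+cu)|A|^2+\frac2G\,|\mu\nabla u-uA\nabla u|^2 .
\]
If $u$ is stationary and $(e_k)$ is an orthonormal basis, then also $\tr W=f+s^2/G$ and
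\begin{equation}\label{divW}
\sum_k(\nabla_{e_k}W)(e_k,v)=\frac aG\left(Gf'-cf-\frac{\mu s^2-uA(\nabla u,\nabla u)}{G}\right)+O(\lambda).
\end{equation}
\end{lem}

\begin{proof}
Write $B=A(\nabla u,\nabla u)$, and let $\simeq$ denote equality up to $O(\lambda)$. The relation $Wv=\lambda v$ and \eqref{first ids} give
\begin{equation}\label{null}
Av\simeq-\frac aG\nabla u,\qquad \nabla^2u(v,\cdot)\simeq\frac{ca}G\,du .
\end{equation}
By \eqref{first ids} and \eqref{L ids},
\begin{equation}\label{G ids}
\begin{aligned}
\nabla G&=(c+\mu)\nabla u-uA\nabla u,\\
LG&=-(c+\mu)cf+cu|A|^2-uf's^2-2B+\beta''s^2 .
\end{aligned}
\end{equation}
From \eqref{L ids} and \eqref{null} we obtain
\[
(LA)(v,v)\simeq\frac{a^2}{G^2}\big(G^2f''+cGf'-G|A|^2-fs^2\big),\qquad (L\,du)(v)\simeq-\frac aG\,(B+cGf').
\]
The product rule then gives
\begin{align*}
L\Big(\frac{du\otimes du}G\Big)(v,v)
&=a^2\Big(\frac{2|\nabla G|^2}{G^3}-\frac{LG}{G^2}\Big)-\frac{4a}{G^2}\nabla^2u(v,\nabla G)\\
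&\qquad+\frac2G|\nabla^2u(v,\cdot)|^2+\frac{2a}G(L\,du)(v)\\
&\simeq\frac{a^2}{G^2}\Big(\frac2G|\nabla G-c\nabla u|^2-LG-2B-2cGf'\Big).
\end{align*}
We add the expression for $(LA)(v,v)$ and insert \eqref{G ids}. The terms $\pm2B$ cancel. The coefficient of $f'$ is $us^2-cG=-(u+c\beta)$, and that of $f$ is $(c+\mu)c-s^2=1+\mu c$. This proves \eqref{LW}.

In the stationary case $H=f(u)$, which gives the trace. The left side of \eqref{divW} equals
\begin{align*}
f'a+\frac{a\,\Delta u+\nabla^2u(v,\nabla u)}G-\frac{a\langle\nabla G,\nabla u\rangle}{G^2}
\simeq\frac aG\Big(Gf'-cf+\frac{cs^2-(c+\mu)s^2+uB}{G}\Big),
\end{align*}
as claimed.
\end{proof}

The terms quadratic in $A$ are controlled by one inequality. Since $su\le cu\le G$,
\begin{equation}\label{A terms}
\frac{2u^2}{G}|A\nabla u|^2\le\frac{2u^2s^2}G|A|^2\le2cu|A|^2\le(G+cu)|A|^2 .
\end{equation}

\section{The Dirichlet problem}\label{sec dirichlet}

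In this section we assume (F1). Any solution of \eqref{D} in a bounded domain satisfies
\begin{equation}\label{sup bound}
u\le\dist(\cdot,\partial\Om)\quad\text{and}\quad u<m .
\end{equation}
The first bound follows from $|Du|<1$. For the second, suppose $m<\infty$. By concavity $f<0$ in $(m,\infty)$, whereas the equation gives $f(\max u)\ge0$. Hence $u\le m$. As $f$ is smooth near $m$ and $f(m)=0$, the strong maximum principle excludes equality.

\begin{prop}[Comparison]\label{prop comparison}
Let $u$ and $w$ be solutions of \eqref{D} in bounded domains $\Om$ and $\Om'\supset\Om$, respectively. Then $u\le w$ in $\Om$. In particular, \eqref{D} has at most one solution.
\end{prop}

The proof adapts the method of \cite{BO, DS} and is given in the Appendix. For existence we rely on the following result, stated here for zero boundary values.

\begin{thm}[{\cite[Theorem 3.6]{BS}}]\label{thm BS}
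Let $\Om'$ be a bounded smooth domain and let $h\in C^{0,\alpha}(\overline{\Om'}\times\R)$ be bounded, where $0<\alpha<1$. Then there is $w\in C^{2,\alpha}(\overline{\Om'})$ such that $|Dw|<1$ in $\overline{\Om'}$, $w=0$ on $\partial\Om'$, and the graph of $w$ has mean curvature $H=h(x,w)$.
\end{thm}

We call a solution in a smooth domain \emph{regular} if it belongs to $C^{2,\alpha}(\overline\Om)$ for some $\alpha>0$ and $|Du|<1$ in $\overline\Om$. By Hopf's lemma, a regular solution has $Du\ne0$ on $\partial\Om$.

\begin{lem}[Existence in larger domains]\label{lem exist}
If \eqref{D} has a solution $u$ in $\Om$, then it has a regular solution in every bounded smooth domain $\Om'\supset\Om$.
\end{lem}

\begin{proof}
Extend $u$ by zero and apply Theorem \ref{thm BS} with
\[
h(x,\tau)=f_+\big(\min\{\max\{\tau,u(x)\},\diam\Om'\}\big),\qquad f_+=\max\{f,0\}.
\]
Since $h\ge0$, we have $0\le w\le\diam\Om'$. In the open set $\{w<u\}\subset\Om$, both graphs have mean curvature $f(u)$, and $u=w$ on its boundary. By the maximum principle this set is empty. Thus the graph of $w$ has mean curvature $f_+(w)$. The maximum principle shows in the same way that $\{w>m\}$ is empty, so $f_+(w)=f(w)$. Finally $w\ge u\not\equiv0$, and $w>0$ in $\Om'$ by the strong maximum principle.
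\end{proof}

The next bound uses a $P$-function in the manner of Payne and Philippin \cite{PP}.

\begin{lem}[Gradient bound]\label{lem gradient}
A regular solution in a smooth convex domain satisfies $c\le1+F(\max u)+\max u$.
\end{lem}

\begin{proof}
Let $\Pi=c+F(u)+u$. By \eqref{first ids} and \eqref{L ids},
\[
\nabla\Pi=(f+1)\nabla u-A\nabla u,\qquad \Delta\Pi=c\big(|A|^2-f(f+1)\big).
\]
On $\partial\Om$, the vector $\nabla u$ points inward and is $g$-orthogonal to $\partial\Om$. By \eqref{bdry A} and $\tr A=f$, we have $A(\nabla u,\nabla u)\le fs^2$ there, so $\langle\nabla\Pi,\nabla u\rangle\ge s^2>0$. Hence $\Pi$ attains its maximum in $\Om$. If $\nabla u\ne0$ at the maximum point, then $f+1$ is an eigenvalue of $A$, and $\Delta\Pi\ge c(f+1)>0$, which is impossible. Therefore $c=1$ at that point, and the bound follows.
\end{proof}

\section{Concavity properties}\label{sec main}

\subsection{Preservation of intrinsic log-concavity}
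We begin with the flow, for which (F1) and (F2) are replaced by \eqref{lions}. The second inequality there is the condition used for the Laplacian in \cite{Li, Ko}.

\begin{thm}[Preservation of intrinsic log-concavity]\label{thm flow}
Let $\Om$ be smooth and uniformly convex, and let $f\in C^\infty(0,\infty)$ satisfy
\begin{equation}\label{lions}
f''(\tau)\le0,\qquad \tau^2f''(\tau)-\tau f'(\tau)+f(\tau)\le0\qquad\text{for all $\tau>0$.}
\end{equation}
Let $u\in C^{2,1}(\overline\Om\times[0,T])$ solve \eqref{P}, with $|Du|<1$ in $\overline\Om\times[0,T]$, $u>0$ in $\Om\times[0,T]$ and $Du\ne0$ on $\partial\Om\times[0,T]$. If $u(\cdot,0)$ is intrinsically log-concave, then so is $u(\cdot,t)$ for all $t\in[0,T]$. Equivalently,
\[
u\,D^2u\le(1-|Du|^2)\,Du\otimes Du\qquad\text{in $\Om\times[0,T]$.}
\]
In particular, $\log u(\cdot,t)$ is concave in $\Om$.
\end{thm}

\begin{proof}
We take $\beta=0$ and $m=\infty$, so that $G=cu$ and $\mu=0$. By Lemma \ref{lem boundary} and compactness, there is a compact set $K\subset\Om$ such that $\lambda>0$ in $(\Om\setminus K)\times[0,T]$. By \eqref{A terms} and \eqref{lions}, the quantity $E$ of Lemma \ref{lem LW} satisfies
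\[
E\le c^2u^2f''-uf'+f\le0 .
\]
Hence there is $C>0$ such that $(LW)(v,v)\le C|\lambda|$ in $K\times(0,T]$, for every unit $v$ with $Wv=\lambda v$.

Suppose that $\lambda$ is negative somewhere. Then $e^{-2Ct}\lambda$ has a negative minimum at a point $(x_0,t_0)\in K\times(0,T]$. Let $\lambda_0=\lambda(x_0,t_0)$ and let $v$ be a corresponding unit eigenvector. In the normal parametrization, extend $v$ to a time-independent vector field $Y$ with $\nabla Y=0$ at $(x_0,t_0)$, and put $\ell=W(Y,Y)/g(Y,Y)$. Then $\ell\ge\lambda$, with equality at $(x_0,t_0)$. At this point we therefore have $\Delta\ell\ge0$ and $\partial_t\ell\le2C\lambda_0$, that is, $L\ell\ge2C|\lambda_0|$.

On the other hand, $v$ lies in the kernel of $W-\lambda_0g$, so $\Delta Y$ and $\nabla_tY$ do not contribute to $L\ell$. Thus $L\ell=(LW)(v,v)\le C|\lambda_0|$ at $(x_0,t_0)$, a contradiction.
\end{proof}

\subsection{A strong maximum principle for $W$}
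In the rest of this section we assume (F1) and (F2), and $\beta$ is the weight of Lemma \ref{lem weight}. When $\mu>0$, the quantity $E$ need not be negative. We compensate for this by choosing an extension of the eigenvector that is not parallel. The treatment of the least eigenvalue as a viscosity supersolution is in the spirit of \cite{BIS}.

\begin{lem}\label{lem barrier}
Let $u$ be a solution of \eqref{D} and let $K\subset\Om$ be compact. There is $C>0$ with the following property. For each $x_0\in K$ there is a smooth function $\ell\ge\lambda$ near $x_0$ such that
\[
\ell=\lambda\quad\text{and}\quad\Delta\ell\le C\big(|\lambda|+|\nabla\ell|\big)\qquad\text{at $x_0$.}
\]
\end{lem}

\begin{proof}
Let $\lambda_0=\lambda(x_0)$, and let $v$ and $a$ be as in Lemma \ref{lem LW}. Extend $v$ to a vector field $Y$ with
\[
\nabla_\xi Y=\gamma\,\xi\quad\text{at $x_0$ for all $\xi$,}\qquad\text{where }\gamma=\frac{\mu a}G .
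\]
Put $\ell=W(Y,Y)/|Y|^2$. We apply $\Delta$ at $x_0$ to the identity $(\ell-\lambda_0)|Y|^2=(W-\lambda_0g)(Y,Y)$. Since $v$ lies in the kernel of $W-\lambda_0g$, the result is
\[
\Delta\ell+4\gamma\,d\ell(v)=(\Delta W)(v,v)+4\gamma\sum_k(\nabla_{e_k}W)(e_k,v)+2\gamma^2(\tr W-n\lambda_0).
\]
By Lemma \ref{lem LW}, the right side is $a^2Q/G^2+O(\lambda_0)$, where, with $B=A(\nabla u,\nabla u)$,
\[
Q=E+4\mu\Big(Gf'-cf-\frac{\mu s^2-uB}G\Big)+2\mu^2\Big(f+\frac{s^2}G\Big).
\]
It remains to show that $Q\le0$. The last term of $E$ equals $(2\mu^2s^2-4\mu uB+2u^2|A\nabla u|^2)/G$. Hence all terms containing $\mu uB$ or $\mu^2s^2$ cancel, and
\[
Q=\mathcal P-\beta''s^2-(G+cu)|A|^2+\frac{2u^2}G|A\nabla u|^2,
\]
where
\[
\mathcal P=G^2f''+(4\mu G-u-c\beta)f'+(1-3\mu c+2\mu^2)f .
\]
By \eqref{A terms} and the convexity of $\beta$, we have $Q\le\mathcal P$.

We expand $\mathcal P$ in powers of $c-1\ge0$. Put $G_0=u+\beta$, so that $G=G_0+u(c-1)$. By \eqref{beta ode}, the constant term is
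\begin{align*}
G_0^2f''+(4\mu-1)G_0f'&+(1-\mu)(1-2\mu)f\\
&=(2\mu-1)\big(G_0f'-(1-\mu)f\big)-\beta''G_0f=-\beta''G_0f,
\end{align*}
and the coefficient of $c-1$ is
\[
2uG_0f''+(4\mu u-\beta)f'-3\mu f=-2u\beta''f-\beta f'-3\mu f .
\]
Therefore
\[
\mathcal P=u^2f''(c-1)^2-(\beta f'+3\mu f)(c-1)-\beta''f\,\big(G_0+2u(c-1)\big).
\]
Here $f''\le0$, $\beta''\ge0$ and $f>0$. Moreover $\beta f'=(\beta/G_0)(1-\mu)f\ge-\mu f$, since $0\le\beta\le G_0$. It follows that $\mathcal P\le0$.
\end{proof}

\begin{prop}[Concavity implies strict concavity]\label{prop strong}
A $\beta$-concave solution of \eqref{D} is strictly $\beta$-concave.
\end{prop}

\begin{proof}
We use Hopf's argument. The function $\lambda\ge0$ is continuous, and $\lambda\not\equiv0$ by Lemma \ref{lem point}. If it vanishes somewhere, there are a Euclidean ball with closure $\overline{B_R(y)}\subset\Om$ and a point $x_1\in\partial B_R(y)$ that is the only zero of $\lambda$ in $\overline{B_R(y)}$. Let $K\subset\Om\setminus\{y\}$ be a closed ball centered at $x_1$, and let $C$ be given by Lemma \ref{lem barrier}. For large $k$, the function $\psi=e^{-k|x-y|^2}-e^{-kR^2}$ satisfies
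\begin{equation}\label{hopf}
\Delta\psi>C(\psi+|\nabla\psi|)\quad\text{in $K$.}
\end{equation}
For small $\vep>0$, the function $\lambda-\vep\psi$ is positive on $\partial K$ and zero at $x_1$. It thus has a nonpositive minimum at an interior point $x_0$ of $K$, where $0\le\lambda\le\vep\psi$. With $\ell$ as in Lemma \ref{lem barrier}, $\ell-\vep\psi$ also has a local minimum at $x_0$. Hence $\vep\Delta\psi\le\Delta\ell\le C\vep(\psi+|\nabla\psi|)$ at $x_0$, contrary to \eqref{hopf}.
\end{proof}

\subsection{Concavity of solutions to the Dirichlet problem}
We now prove the following stronger form of Theorem \ref{thm intro}.

\begin{thm}[Strict $\beta$-concavity in convex domains]\label{thm main}
Let $\Om$ be a bounded convex domain and assume (F1) and (F2). Then any solution of \eqref{D} is strictly $\beta$-concave, where $\beta(\tau)=2F(\tau)/f(\tau)-\tau$.
\end{thm}

We first settle the case of a ball.

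\begin{lem}\label{lem ball}
Theorem \ref{thm main} holds when $\Om$ is a ball.
\end{lem}

\begin{proof}
By uniqueness, $u$ is a function of the distance $r$ from the center. We denote $d/dr$ by a dot. Integrating the equation shows that $\dot u<0$ for $r>0$. Thus $s=-c\dot u$ and
\begin{equation}\label{radial}
\dot s+(n-1)\frac sr=f .
\end{equation}
The eigenvalues of $W$ are $s/r>0$, with multiplicity $n-1$, and $y=\dot s+p$, where $p=s^2/G$. At the center they all equal $f/n>0$.

Suppose that $y$ has a first zero $r>0$. At this point $\dot y\le0$ and $\dot s=-p$. Using \eqref{radial} and $c\dot c=s\dot s$, we find there
\[
\frac{(n-1)p}{r}=\frac{s(f+p)}G,\qquad \dot G=-\frac sc\,(c+\mu+up),\qquad \ddot s=-\frac scf'+(n-1)\Big(\frac pr+\frac s{r^2}\Big).
\]
Since $\dot p=-2sp/G-p\dot G/G$, it follows that
\[
\dot y=\frac{(n-1)s}{r^2}+\frac sc\Big(\frac{cf}G-f'+\frac{p(\mu+up)}G\Big).
\]
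Now $G\le c(u+\beta)$, and $f'\le f/(u+\beta)$ by \eqref{beta ode}. So $cf/G\ge f'$, and $\dot y>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Assume first that $\Om$ is smooth and uniformly convex. Take an open ball $\Om_1\supset\Om$ and set
\[
\Om_\theta=(1-\theta)\Om+\theta\,\Om_1,\qquad 0\le\theta\le1 .
\]
This is a smooth family of smooth uniformly convex domains, all containing $\Om$. By Lemma \ref{lem exist} and Proposition \ref{prop comparison}, problem \eqref{D} has a unique solution $u_\theta$ in $\Om_\theta$. It is regular, and $u_\theta\ge u_0=u$ in $\Om$.

By \eqref{sup bound} and Lemma \ref{lem gradient}, the equations for $u_\theta$ are uniformly elliptic, uniformly in $\theta$. The global H\"older estimate for the gradient and the Schauder estimate \cite[Theorems 13.2 and 6.6]{GT} then bound $u_\theta$ in $C^{2,\alpha}(\overline{\Om_\theta})$ for some $\alpha>0$, again uniformly. If $\theta_j\to\theta$, any $C^2$ limit point of $u_{\theta_j}$ satisfies the equation and the boundary condition in $\Om_\theta$, takes values in $[0,m]$, and is at least $u$ in $\Om$. It is therefore positive in $\Om_\theta$ by the strong maximum principle, and so equals $u_\theta$. Thus $\theta\mapsto u_\theta$ is continuous in $C^2$ up to the boundary.

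Let $I$ be the set of $\theta\in[0,1]$ for which $u_\theta$ is strictly $\beta$-concave. By Lemma \ref{lem ball}, $1\in I$. By Proposition \ref{prop strong}, $I$ is closed. To see that it is open, suppose that $\theta_j\to\theta\in I$ and that the tensor of $u_{\theta_j}$ fails to be positive definite at $x_j\in\Om_{\theta_j}$. A limit point of $(x_j)$ cannot lie in $\Om_\theta$, because $\theta\in I$. By Lemma \ref{lem boundary}, it cannot lie on $\partial\Om_\theta$ either. Hence $I$ is open, and $I=[0,1]$.

Now let $\Om$ be an arbitrary bounded convex domain. Choose smooth uniformly convex domains $\Om^k\supset\Om$ converging to $\Om$ in the Hausdorff distance. The solutions $u^k$ in $\Om^k$ given by Lemma \ref{lem exist} are strictly $\beta$-concave by the first part, and
\[
u\le u^k\le\dist(\cdot,\partial\Om^k)\quad\text{in $\Om$.}
\]
By Lemma \ref{lem gradient}, $|Du^k|$ stays uniformly away from $1$. By interior estimates, a subsequence converges in $C^2_{\rm loc}(\Om)$ to a spacelike function $w$ that satisfies the equation and $u\le w\le\dist(\cdot,\partial\Om)$. So $w$ is a solution of \eqref{D}, and $w=u$ by uniqueness. It follows that $u$ is $\beta$-concave, and Proposition \ref{prop strong} completes the proof.
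\end{proof}

\begin{proof}[Proof of Theorem \ref{thm intro}]
Uniqueness and the bound $u<m$ were obtained in Section \ref{sec dirichlet}. By Theorem \ref{thm main}, inequality \eqref{W coord} holds. Since $c(cu+\beta)\ge u+\beta=2F/f\ge u$, we get
\[
D^2u<\frac{f(u)}{2F(u)}\,Du\otimes Du\le\frac{Du\otimes Du}{u}.
\]
As $\varphi''/\varphi'=-f/(2F)$, this means that $D^2\varphi(u)<0$ and $D^2\log u<0$. The assertions on the critical point and the level sets follow, because $\Om$ is convex.
\end{proof}

\section{Remarks on the hypotheses}\label{sec remarks}

\begin{example}[Admissible reactions]\label{ex f}
Let
\[
f(\tau)=\kappa\,(\tau^q-b\,\tau^r),\qquad \kappa>0,\quad b\ge0,\quad 0\le q\le1\le r,\quad q<r .
\]
Then (F1) holds, with $m=b^{-1/(r-q)}$ if $b>0$ and $m=\infty$ if $b=0$. In $(0,m)$ we have
\[
\frac{F(\tau)}{f(\tau)}=\frac{\tau}{q+1}+\Big(\frac1{q+1}-\frac1{r+1}\Big)\sum_{j\ge1}b^j\tau^{1+j(r-q)} .
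\]
Every term is convex, so (F2) holds as well. For $q=1$ we also have \eqref{lions}, since $\tau^2f''-\tau f'+f=-\kappa b(r-1)^2\tau^r$. Thus both Theorem \ref{thm intro} and Theorem \ref{thm flow} apply to the linear, logistic and Allen--Cahn reactions.
\end{example}

\begin{rmk}[Ordinary log-concavity]\label{rmk euclid}
The induced metric plays an essential role in Theorem \ref{thm flow}. Let $f=0$, and consider a solution of \eqref{P} whose initial value equals $e^{x_1}$ in an open subset $U$ of $\Om\cap\{x_1<0\}$. The initial value may well be log-concave in all of $\Om$. As in \eqref{log eq}, the function $z=\log u$ satisfies
\[
\partial_tz=\sum_{i,j}\big(\delta_{ij}+c^2e^{2z}z_iz_j\big)z_{ij}+c^2|Dz|^2 .
\]
In $U$ at $t=0$ we have $z_{11}=0$ and $\partial_tz=(1-e^{2x_1})^{-1}$. The latter has positive second derivative in $x_1$, so $\partial_tz_{11}>0$. Hence $u(\cdot,t)$ is not log-concave for small $t>0$, in contrast with the heat flow.
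\end{rmk}

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{prop comparison}]
Let $c_u$ and $c_w$ be the factors $c$ associated with $u$ and $w$. Testing the equation for $w$ with $(w-\delta)_+$ and letting $\delta\to0$ shows that $c_w|Dw|^2$ is integrable in $\Om'$.

For $\vep,\delta\in(0,1)$ put
\[
\tilde u=u+\vep,\qquad \tilde w=w+\vep,\qquad k_\vep=\tilde u/\tilde w,\qquad \zeta=(\tilde u^2-\tilde w^2-\delta)_+ .
\]
Since $u\le w$ on $\partial\Om$, the Lipschitz function $\zeta$ has compact support in $\Om$. We test the equation for $u$ with $\zeta/\tilde u$, test the equation for $w$ with $\zeta/\tilde w$, and subtract. This gives
\[
\int_{\{\zeta>0\}}\Big(J_\vep+\delta\,\frac{c_u|Du|^2}{\tilde u^2}-\delta\,\frac{c_w|Dw|^2}{\tilde w^2}\Big)dx=\int_\Om\Big(\frac{f(u)}{\tilde u}-\frac{f(w)}{\tilde w}\Big)\zeta\,dx,
\]
where
\[
J_\vep=c_u\,|Dw-k_\vep^{-1}Du|^2+c_w\,|Du-k_\vep Dw|^2+(c_u-c_w)\big(|Du|^2-|Dw|^2\big).
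\]
All three terms of $J_\vep$ are nonnegative. Letting $\delta\to0$, we obtain
\[
\int_{\{u>w\}}J_\vep\,dx\le\int_{\{u>w\}}\Big(\frac{f(u)}{\tilde u}-\frac{f(w)}{\tilde w}\Big)(\tilde u^2-\tilde w^2)\,dx .
\]
The integrand on the right is at most $f(u)(u+1)$. We may therefore let $\vep\to0$ and apply Fatou's lemma on both sides. Since $f(\tau)/\tau$ is nonincreasing by (F1),
\[
\int_{\{u>w\}}J_0\,dx\le\int_{\{u>w\}}\Big(\frac{f(u)}{u}-\frac{f(w)}{w}\Big)(u^2-w^2)\,dx\le0 .
\]
Thus $|Du|=|Dw|$ and $Du=(u/w)Dw$ in $\{u>w\}$, which forces $Du=Dw=0$ there. The function $(u-w)_+$ then has zero gradient almost everywhere in $\Om$ and vanishes on $\partial\Om$. Hence $u\le w$.
\end{proof}

\end{document}
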